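\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\WW{{\mathcal W}}
\def\LL{{\mathcal L}}
\def\nn{{\mathfrak n}}
\def\VN{{\rm VN}}
\def\hL{{\widehat\Lambda}}
\def\hJ{{\widehat J}}
\def\hN{{\widehat N}}
\def\hh{{\widehat h}}

\begin{document}

\title[$L^p$-$L^q$ multipliers without unimodularity]
{$L^p$-$L^q$ multipliers on non-unimodular groups and quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

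\begin{abstract}
We prove a H\"ormander type $L^p$-$L^q$ multiplier theorem, $1<p\le2\le q<\infty$, on every locally compact group and every locally compact quantum group. Earlier versions required the Haar weight and its dual to be traces. Our condition involves the distribution functions of both the multiplier and its adjoint. We show that it is optimal on every non-unimodular group, that its sharpness on unimodular groups is governed by approximate subgroups, that the range of indices cannot be enlarged on any non-compact group, and that our constant $2\sqrt{p'q}$ is best possible up to an absolute factor. The other natural extension, by real interpolation, is shown to fail on every non-unimodular group. The proof rests on a Hardy-Littlewood inequality for non-tracial weights.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose here is to remove the assumption of unimodularity from the H\"ormander type multiplier theorem of Akylzhanov and Ruzhansky \cite{AR}, and to find out how far the resulting statement can be improved. We work on arbitrary locally compact groups, separable or not, and more generally on the locally compact quantum groups of Kustermans and Vaes. The von Neumann algebras involved may be of type III. Examples not covered before include the affine group, parabolic subgroups of semisimple groups, the duals of such groups, and the Drinfeld-Jimbo deformations of compact Lie groups. Throughout, $\frac1r=\frac1p-\frac1q$ and $\frac1p+\frac1{p'}=1$.

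\subsection{H\"ormander's theorem without unimodularity}

Let $1<p\le2\le q<\infty$. H\"ormander \cite[Theorem 1.11]{Hor} proved that a Fourier multiplier on $\RR^n$ with symbol in $L^{r,\infty}$ maps $L^p$ to $L^q$. The main theorem of \cite{AR} extends this to a separable unimodular group $G$: if $A$ is left invariant and measurable for the Plancherel trace $\tau$ of $\VN_R(G)$, then
\begin{equation}\label{EQ:AR}
\|A\|_{L^p(G)\to L^q(G)}\lesssim\|A\|_{L^{r,\infty}(\VN_R(G))}
=\sup_{s>0}s\,\big[\tau(E_{(s,\infty)}(|A|))\big]^{\frac1r}.
\end{equation}
Akylzhanov, Majid and Ruzhansky \cite{AMR} treated compact quantum groups of Kac type. Zhang \cite{Zh} gave a shorter proof, valid for all locally compact quantum groups whose left Haar weight and dual left Haar weight are both traces. The Lorentz space estimates in the abstract framework of \cite{ART} also use traces. Without a trace one has the Hausdorff-Young inequality of Terp \cite{Terp17}, Cooney \cite{Coo} and Caspers \cite{Cas}; see \cite{WY} for recent refinements and a Nikolskii inequality. This handles symbols in the Haagerup space $L^r$, but not the weak type endpoint, which is what critical Sobolev embeddings require.

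In general $\tau$ has to be replaced by the Plancherel weight $\varphi$. By a \emph{left Fourier multiplier} we mean a closed densely defined operator $A$ affiliated with $\VN_R(G)$, or with its analogue for a quantum group (see Section \ref{SEC:prelim}). No measurability is assumed. Put
\[
d_s(A):=\varphi(E_{(s,\infty)}(|A|)),\qquad s>0.
\]
The literal analogue of \eqref{EQ:AR} is false for $q>2$: composing $A$ with a right translation leaves $|A|$ unchanged, but multiplies $\|A\|_{L^p\to L^q}$ by a power of the modular function. The remedy is to share the exponent $\frac1r$ between $A$ and $A^*$. With the convention $\infty^0=1$, we set
\[
[A]_{p,q}:=\sup_{0<s<\|A\|}\ s\,d_s(A)^{\frac1p-\frac12}\,d_s(A^*)^{\frac12-\frac1q}.
\]

\begin{thm}\label{THM:main}
Let $\GG$ be a locally compact group or a locally compact quantum group, and let $1<p\le2\le q<\infty$. Then every left Fourier multiplier $A$ on $\GG$ satisfies
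\begin{equation}\label{EQ:main}
\|A\|_{L^p(\GG)\to L^q(\GG)}\le2\sqrt{p'q}\ [A]_{p,q}.
\end{equation}
\end{thm}

If $\varphi$ is a trace or $A$ is normal, then $d_s(A)=d_s(A^*)$ and $[A]_{p,q}=\sup_ss\,d_s(A)^{1/r}$. Thus \eqref{EQ:main} contains \eqref{EQ:AR} and the theorem of \cite{Zh}, with the symbol acting on the right.

\subsection{Sharpness}

We abbreviate the norm in \eqref{EQ:main} to $\|A\|_{p\to q}$. We write $B\preceq A$ if $B$ is a bounded left Fourier multiplier with $d_s(B)\le d_s(A)$ and $d_s(B^*)\le d_s(A^*)$ for all $s>0$. A \emph{$K$-approximate subgroup} is a non-empty open relatively compact symmetric set $V$ such that $V^2$ is covered by at most $K$ left translates of $V$.

\begin{thm}\label{THM:sharp}
In {\rm(i)}, {\rm(ii)} and {\rm(iv)} let $1<p\le2\le q<\infty$.
\begin{itemize}
\item[(i)] If $G$ is a non-unimodular group, there is $c=c(G,p,q)>0$ such that for every left Fourier multiplier $A$,
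\[
c\,[A]_{p,q}\le\sup_{B\preceq A}\|B\|_{p\to q}\le2\sqrt{p'q}\,[A]_{p,q}.
\]
\item[(ii)] Let $G$ be unimodular and $p\ne q$. Let $\Phi(t)$ be the supremum of $\|A\|_{p\to q}$ over contractions $A\in\VN_R(G)$ whose support has trace at most $t$. If $V$ is a $K$-approximate subgroup, then $\Phi(2K/|V|)\ge|V|^{-1/r}/(2K)$. Conversely, if $\Phi(t)\ge c\,t^{1/r}$ with $c>0$, then $G$ has a $K$-approximate subgroup $V$ with $K^{-1}\le t|V|\le K$, where $K=K(c,p,q)$.
\item[(iii)] Let $G$ be a non-compact group and $1<p,q<\infty$, with $q<2$ or $p>2$. For every non-zero $A\in\VN_R(G)$ there is $B\preceq A$ which is unbounded from $L^p(G)$ to $L^q(G)$.
\item[(iv)] The least constant for which \eqref{EQ:main} holds on all $\GG$ is at least $c_0\sqrt{p'q}$, where $c_0>0$ is absolute.
\end{itemize}
\end{thm}

By (i), on a non-unimodular group \eqref{EQ:main} is all that can be deduced from the two distribution functions. By (ii), the scales at which \eqref{EQ:AR} is sharp are, up to constants, the reciprocals of the measures of approximate subgroups. By (iii), on a non-compact group no condition on singular numbers suffices outside H\"ormander's range. In particular, the Lizorkin type bound by $\|A\|_{L^{r,1}}$ stated in a preprint version of \cite{AR} fails for $q<2$, already on $\ZZ$. We do not determine the exact constant in (iv), and (i)--(iii) are claimed for groups only.

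\subsection{Other results}

The proofs in \cite{AR,Zh} use singular numbers and real interpolation of $L^p$-spaces, and neither is available for a general weight. Kosaki's Hardy-Littlewood inequality \cite{Kos} in fact becomes false (Remark \ref{REM:Kosaki}). So does \eqref{EQ:AR}, if $L^{r,\infty}$ is defined by real interpolation (Proposition \ref{PROP:real}). Our substitute is Theorem \ref{THM:HL}, a Hardy-Littlewood inequality with second Lorentz index $2$. It leads to Theorem \ref{THM:weak}, which contains both Theorem \ref{THM:main} and, up to a constant, the strong type $L^r$ bound.

Some of the ideas are borrowed. Factoring the multiplier through $L^2$ is in the spirit of \cite{Zh}. For classical groups, the $L^p$-$L^2$ half of Theorem \ref{THM:main} is close to Rumin's Sobolev inequalities \cite{Rum}, which need no unimodularity but use pointwise truncation of functions. The function $\beta_\xi$ below is the relative Lorenz curve of quantum statistics \cite{BG}. The squaring argument of Lemma \ref{LEM:orth} is familiar from commutative Littlewood-Paley theory. For (ii) we rely on Tao's Balog-Szemer\'edi-Gowers theorem \cite{Tao}, and for (iii) on the Rudin-Shapiro construction, cf.\ \cite{CF}.

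\section{Notation and preliminaries}\label{SEC:prelim}

\subsection{Fourier multipliers on quantum groups}

Let $\GG$ be a locally compact quantum group \cite{KV1,KV2}, with von Neumann algebra $N$ and left Haar weight $h$. Put $\nn_h=\{x\in N: h(x^*x)<\infty\}$, and let $\Lambda\colon\nn_h\to\HH$ be the GNS map. The dual algebra $\hN$ acts on the same space $\HH$. It carries the weight $\hh$, with GNS map $\hL\colon\nn_\hh\to\HH$ and modular conjugation $\hJ$. We set
\[
M:=\hN'=\hJ\hN\hJ,\qquad\varphi(B):=\hh(\hJ B\hJ),\quad B\in M_+.
\]
Then $\varphi$ is normal, semifinite and faithful. Left Fourier multipliers are the closed densely defined operators affiliated with $M$. We use two standard facts.

\begin{itemize}
\item[(F1)] For $b,y\in\nn_\hh$ we have $\hJ b\hJ\hL(y)=y\hJ\hL(b)$. If $\xi\in\HH$ and $\|T\xi\|^2\le s\,\varphi(T^*T)$ for all $T\in\nn_\varphi$, then $\xi=\hL(y)$ with $\|y\|^2\le s$. See \cite[Chapter VII]{Tak}.
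\item[(F2)] If $\omega\in\hN_*$ and $\zeta\in\HH$ satisfy $\omega(y^*)=\langle\zeta,\hL(y)\rangle$ for all $y\in\nn_\hh$, then $\zeta=\Lambda(x)$ with $\|x\|\le\|\omega\|$. Here $x$ is the dual Fourier transform of $\omega$, and the statement is part of Pontryagin duality \cite[Section 8]{KV1}, \cite{KV2}.
\end{itemize}

\begin{lem}\label{LEM:end}
If $T\in\nn_\varphi$ and $\eta\in\HH$, then $T^*\eta=\Lambda(x)$ for some $x\in\nn_h$ with $\|x\|\le\varphi(T^*T)^{1/2}\|\eta\|$.
\end{lem}

\begin{proof}
Write $T=\hJ b\hJ$, so that $\|\hL(b)\|^2=\varphi(T^*T)$. By (F1), we have $\langle T^*\eta,\hL(y)\rangle=\langle y^*\eta,\hJ\hL(b)\rangle$. Apply (F2) to $\omega=\langle\,\cdot\,\eta,\hJ\hL(b)\rangle$.
\end{proof}

\subsection{$L^p$-spaces}

Let $L^p(N)$ be the Haagerup spaces and $D$ the density of $h$. The spaces $L^p(\GG)$ are copies of $L^p(N)$, embedded in the complex interpolation scale which is compatible with the Fourier transform \cite{Cas}. In this scale $L^2(\GG)=\HH$. For $\xi\in\HH$ we put $\|\xi\|_p=\infty$ if $\xi\notin L^p(\GG)$. The following facts hold for any normal semifinite faithful weight; see \cite[Theorem 26]{Terp82}, \cite{GL}, \cite{Izu} and \cite[Sections 2, 3]{Cas}.

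\begin{itemize}
\item[(F3)] For $x\in\nn_h$ and $0\le c\le\frac12$, the operator $X_c(x):=D^cx^*$ belongs to $L^{1/c}(N)$, and
\[
\|\Lambda(x)\|_{1/c}=\|X_c(x)\|_{1/c}\le\|x\|^{1-2c}\|\Lambda(x)\|^{2c}.
\]
\item[(F4)] For $1<p<\infty$, the space $\HH\cap L^p(\GG)$ is dense in $L^p(\GG)$, and the inner product of $\HH$ identifies $L^{p'}(\GG)$ with its antidual. For $2\le q<\infty$ we have $\|\xi\|_{q'}\le\|\xi\|_1^{1-2/q}\|\xi\|_2^{2/q}$.
\end{itemize}

Thus for $A\in M$, the norm $\|A\|_{p\to q}$ is the least $C$ such that $|\langle A\xi,\eta\rangle|\le C\|\xi\|_p\|\eta\|_{q'}$. An unbounded multiplier acts on $\xi\in\HH\cap L^p(\GG)$ as the $L^q$-limit of $AE_{[0,n]}(|A|)\xi$. The existence of this limit, when $[A]_{p,q}<\infty$, is part of Theorem \ref{THM:main}. On the domain of $A$ it agrees with $A\xi$.

\subsection{Groups and their duals}

Let $G$ be a locally compact group with left Haar measure $|\cdot|$ and modular function $\Delta$, so that $|Sg|=\Delta(g)|S|$. Let $\lambda$ be the left regular representation, and let $\rho(g)f(x)=\Delta(g)^{1/2}f(xg)$. For $\GG=G$ we get the usual spaces $L^p(G)$, and $M=\VN_R(G)=\rho(G)''$. We have $\varphi(T^*T)=\|k\|_2^2$ if $T=R_k\colon f\mapsto f*k$ with $k\in L^2(G)$, and $\varphi(T^*T)=\infty$ otherwise. Since $R_k\rho(g)^*=\Delta(g)^{1/2}R_{\lambda(g)k}$, we get
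\begin{equation}\label{EQ:scale}
\|\rho(g)f\|_p=\Delta(g)^{\frac12-\frac1p}\|f\|_p,\qquad
\varphi(\rho(g)B\rho(g)^*)=\Delta(g)\varphi(B).
\end{equation}

For the dual $\GG=\widehat G$ we have $N=\lambda(G)''$, $\Lambda(\lambda(f))=f$, and $\lambda(g)D\lambda(g)^*=\Delta(g)^{-1}D$. The space $L^1(\widehat G)$ is the Fourier algebra of $G$. Here $M=L^\infty(G)$, and $\varphi$ is the left Haar integral.

\section{Hardy-Littlewood and Hausdorff-Young inequalities}

We first need a way to measure the decay of a Fourier transform without singular numbers.

\begin{defn}
For $\xi\in\HH$ and $t>0$ let
\[
\beta_\xi(t):=\sup\{\|T\xi\|^2: T\in M,\ \|T\|\le1,\ \varphi(T^*T)\le t\}.
\]
We set $\NN_2(\xi):=\|\xi\|$ and, for $1<p<2$,
\[
\NN_p(\xi)^2:=\alpha\int_0^\infty t^{-\alpha}\beta_\xi(t)\,\frac{dt}t,\qquad\alpha=\frac2p-1.
\]
\end{defn}

On a unimodular group $\beta_f(t)=\int_0^t\mu_s(R_f)^2ds$, where $\mu_s$ are the generalised singular numbers. Hence in that case $\NN_p(f)=\|R_f\|_{L^{p',2}(\VN_R(G))}$.

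\begin{thm}[Hardy-Littlewood inequality]\label{THM:HL}
Let $\GG$ be a locally compact quantum group and $1<p\le2$. Then $\NN_p(\xi)\le\sqrt{2p'}\,\|\xi\|_p$ for all $\xi\in\HH$.
\end{thm}

The proof depends on the following lemma, in which $h$ may be any normal semifinite faithful weight.

\begin{lem}\label{LEM:orth}
Let $2<q<\infty$, $\gamma=\min(\frac1q,\frac12-\frac1q)$ and $\theta\in\RR\setminus\{0\}$. Suppose that finitely many $x_k\in\nn_h$, indexed by integers, satisfy
\[
\|x_k\|\le c_ke^{k\theta/q},\qquad\|\Lambda(x_k)\|\le c_ke^{k\theta(\frac1q-\frac12)}.
\]
Then $\big\|\sum_k\Lambda(x_k)\big\|_q^2\le\coth(\gamma|\theta|/2)\sum_kc_k^2$.
\end{lem}

\begin{proof}
We first observe that, for $x,y\in\nn_h$ and $a,b\in[0,\frac12]$, the product $X_a(x)^*X_b(y)$ depends on $a$ and $b$ only through $a+b$. Indeed, let $a+b=a'+b'$. Let $u$ lie in the domains of both unclosed products, and let $v$ lie in the domains of $X_a(x)$ and $X_{a'}(x)$. The spectral theorem gives
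\[
\langle D^by^*u,D^ax^*v\rangle=\langle D^{b'}y^*u,D^{a'}x^*v\rangle.
\]
Such $u$, and such $v$, form subspaces which are dense with respect to the trace of Haagerup's crossed product. Hence the two measurable operators coincide.

By (F3) we have $\|X_c(x_k)\|_{1/c}\le c_ke^{k\theta(\frac1q-c)}$ for $0\le c\le\frac12$. If $k\theta\ge l\theta$, the observation and H\"older's inequality give
\[
\|X_{\frac1q}(x_k)^*X_{\frac1q}(x_l)\|_{q/2}
=\|X_{\frac1q+\gamma}(x_k)^*X_{\frac1q-\gamma}(x_l)\|_{q/2}
\le c_kc_le^{-\gamma|\theta||k-l|}.
\]
Taking adjoints gives the same bound in the opposite case. Therefore
\[
\Big\|\sum_k\Lambda(x_k)\Big\|_q^2
=\Big\|\sum_{k,l}X_{\frac1q}(x_k)^*X_{\frac1q}(x_l)\Big\|_{q/2}
\le\sum_{k,l}c_kc_le^{-\gamma|\theta||k-l|}.
\]
It remains to use $2c_kc_l\le c_k^2+c_l^2$ and $\sum_{n\in\ZZ}e^{-\gamma|\theta||n|}=\coth(\gamma|\theta|/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:HL}]
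We may assume that $p<2$ and $\|\xi\|_p<\infty$. Put $q=p'$, so that $\alpha=1-\frac2q$, and fix $\theta>0$. For finitely many $k\in\ZZ$ take contractions $T_k\in M$ with $\varphi(T_k^*T_k)\le e^{k\theta}$, and let $c_k=e^{-k\theta\alpha/2}\|T_k\xi\|$. By Lemma \ref{LEM:end},
\[
e^{-k\theta\alpha}T_k^*T_k\xi=\Lambda(x_k),\qquad\|x_k\|\le c_ke^{k\theta(1-\alpha)/2}=c_ke^{k\theta/q}.
\]
Also $\|\Lambda(x_k)\|\le c_ke^{-k\theta\alpha/2}=c_ke^{k\theta(\frac1q-\frac12)}$. Lemma \ref{LEM:orth} now yields
\[
\sum_kc_k^2=\Big\langle\xi,\sum_k\Lambda(x_k)\Big\rangle
\le\|\xi\|_p\Big(\coth(\gamma\theta/2)\sum_kc_k^2\Big)^{1/2}.
\]
We take the supremum over the $T_k$. As $\beta_\xi$ is non-decreasing, this gives
\[
\int_0^\infty t^{-\alpha}\beta_\xi(t)\frac{dt}t
\le\theta e^{\alpha\theta}\sum_{k\in\ZZ}e^{-k\theta\alpha}\beta_\xi(e^{k\theta})
\le\theta e^{\alpha\theta}\coth(\gamma\theta/2)\,\|\xi\|_p^2.
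\]
Letting $\theta\to0$, we obtain the constant $2\alpha/\gamma=\max(2q-4,4)\le2q$.
\end{proof}

As in the tracial case, this inequality refines the Hausdorff-Young inequality up to a constant. That is the content of the next statement, where $\widehat X_c(y)=\widehat D^cy^*$ is formed with the density of $\hh$.

\begin{prop}\label{PROP:HY}
Let $1<p\le2$ and $\NN_p(\xi)<\infty$. Then $\xi$ is the limit in $\HH$ of vectors $\hL(y_n)$ with $\|\widehat X_{1/p'}(y_n)\|_{p'}\le C_p\,\NN_p(\xi)$.
\end{prop}

\begin{proof}
The case $p=2$ is clear, so let $p<2$.

\smallskip\noindent\underline{Step 1.}
Fix $t>0$, and put $\beta=\beta_\xi(t)$ and $s=\beta/t$. We claim that there is $y\in\nn_\hh$ with
\begin{equation}\label{EQ:K}
\|y\|^2\le s,\qquad\|\xi-\hL(y)\|^2\le\beta.
\end{equation}
For $B\in M_+$ of finite weight, homogeneity gives
\[
\langle B\xi,\xi\rangle\le\beta\max(\|B\|,\varphi(B)/t),\quad\text{so}\quad
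\langle B\xi,\xi\rangle-s\varphi(B)\le\beta\|B\|.
\]
The left side of the last inequality is additive on this cone. We apply the Hahn-Banach sandwich theorem on the self-adjoint part of $M$, with the sublinear functional $X\mapsto\beta\|X_+\|$. It provides a positive functional $\omega$ on $M$, not necessarily normal, with $\omega(1)\le\beta$ and
\[
\|T\xi\|^2\le s\,\varphi(T^*T)+\omega(T^*T),\qquad T\in\nn_\varphi.
\]
Let $\Lambda_\varphi$ be the GNS map of $\varphi$, and let $\Omega$ be the cyclic vector of $\omega$. The map $\sqrt s\,\Lambda_\varphi(T)\oplus T\Omega\mapsto T\xi$ is a contraction on an $M$-invariant subspace of the sum of the two GNS spaces. Extending it by zero on the orthogonal complement, we get a contraction $V$ intertwining the actions of $M$. Put $\xi_1=V(0\oplus\Omega)$. Then $\|\xi_1\|^2\le\beta$, and $T(\xi-\xi_1)=V(\sqrt s\,\Lambda_\varphi(T)\oplus0)$ for $T\in\nn_\varphi$. So \eqref{EQ:K} follows from (F1).

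\smallskip\noindent\underline{Step 2.}
Let $z_k$ be the element given by \eqref{EQ:K} for $t=e^k$. The differences $z_k-z_{k+1}$ satisfy the hypotheses of Lemma \ref{LEM:orth} for the weight $\hh$, with $q=p'$, $\theta=-1$ and $c_k=2e^{-k\alpha/2}\beta_\xi(e^{k+1})^{1/2}$. By monotonicity, $\sum_kc_k^2\lesssim_p\NN_p(\xi)^2$. Hence
\[
\|\widehat X_{1/p'}(z_{-n}-z_m)\|_{p'}\le C_p\,\NN_p(\xi),\qquad m,n\ge1.
\]
As $m\to\infty$ we have $\|z_m\|\to0$, while $\|\hL(z_m)\|\le2\|\xi\|$. So $\widehat X_{1/p'}(z_m)\to0$ by (F3). Finally $\beta_\xi(e^{-n})\to0$ because $\sum c_k^2<\infty$, and we can take $y_n=z_{-n}$.
\end{proof}

\section{H\"ormander's multiplier theorem}

In this section $1<p\le2\le q<\infty$. For $A\in M$, let $\|A\|_{\WW_{p,q}}$ be the least $C$ such that
\[
|\langle A\xi,\eta\rangle|\le C\,\NN_p(\xi)\,\NN_{q'}(\eta)
\]
whenever both factors are finite. This norm depends only on $(M,\varphi)$, and it plays the role of the weak $L^r$ norm. We say that $A$ has the \emph{symbol} $\sigma\in L^r(\hN)$ if
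\[
\langle A\hL(y),\hL(z)\rangle={\rm tr}\big(\widehat X_{1/p'}(y)^*\,\sigma\,\widehat X_{1/q}(z)\big),\qquad y,z\in\nn_\hh.
\]
For $A=\hJ a^*\hJ$ this means, formally, that $\sigma=\widehat D^{\frac1p-\frac12}a\widehat D^{\frac12-\frac1q}$.

\begin{thm}\label{THM:weak}
For every $A\in M$ we have
\[
\|A\|_{p\to q}\le2\sqrt{p'q}\,\|A\|_{\WW_{p,q}}\qquad\text{and}\qquad\|A\|_{\WW_{p,q}}\le[A]_{p,q}.
\]
If $A$ has a symbol $\sigma\in L^r(\hN)$, then also $\|A\|_{\WW_{p,q}}\le C_{p,q}\|\sigma\|_r$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{THM:weak} and \ref{THM:main}]
The first inequality is Theorem \ref{THM:HL}, applied with $p$ and with $q'$. The last one follows from H\"older's inequality and Proposition \ref{PROP:HY}.

Now let $A=U|A|$ be a multiplier, possibly unbounded, with $[A]_{p,q}<\infty$. Let $E$ and $F=UEU^*$ be the spectral measures of $|A|$ and $|A^*|$ on $(0,\infty)$. Put
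\[
u(s)=\varphi(E[s,\infty)),\quad v(s)=\varphi(F[s,\infty)),\quad a=\tfrac1p-\tfrac12,\quad b=\tfrac12-\tfrac1q.
\]
Since $\varphi$ is faithful, $u$ and $v$ vanish on the same half-line, which is null for $E$ and $F$. Off this half-line we have $s'u(s)^av(s)^b\le[A]_{p,q}$ for all $s'<s$, and hence for $s'=s$. For a bounded interval $I\subset(0,\infty)$, the Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{EQ:CS}
\begin{split}
|\langle AE(I)\xi,\eta\rangle|&=\Big|\int_Is\,d\langle E\xi,U^*\eta\rangle\Big|\\
&\le[A]_{p,q}\Big(\int_Iu^{-2a}\,d\|E\xi\|^2\Big)^{\frac12}\Big(\int_Iv^{-2b}\,d\|F\eta\|^2\Big)^{\frac12}.
\end{split}
\end{equation}
The set $\{s: u(s)\le t\}$ is empty or an increasing union of half-lines $[s_n,\infty)$. By normality its spectral projection has weight at most $t$. So for $\alpha=2a>0$,
\[
\int_0^\infty u^{-\alpha}\,d\|E\xi\|^2=\alpha\int_0^\infty t^{-\alpha}\|E\{u\le t\}\xi\|^2\,\frac{dt}t\le\NN_p(\xi)^2.
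\]
For $a=0$ the resulting bound is trivial. In the same way the last integral in \eqref{EQ:CS} is at most $\NN_{q'}(\eta)^2$. Taking $I=(0,n]$ completes the proof of Theorem \ref{THM:weak}, and gives \eqref{EQ:main} for all truncations of $A$. Taking $I=(m,n]$ shows that, for $\xi\in\HH\cap L^p(\GG)$, the vectors $AE(0,n]\xi$ form a Cauchy sequence in $L^q(\GG)$.
\end{proof}

\begin{rem}
On a unimodular group, $\|A\|_{\WW_{p,q}}$ is equivalent to the Lorentz norm in \eqref{EQ:AR}. For the missing direction, let $P\le E(s,\infty)$ be a projection of finite trace $t$, and choose $\xi,\eta$ with $R_\xi=P$ and $R_\eta=UP$. Then $\langle A\xi,\eta\rangle\ge st$, while $\NN_p(\xi)\NN_{q'}(\eta)=\frac12\sqrt{p'q}\,t^{1-1/r}$.
\end{rem}

\subsection{Failure of the real interpolation version}

There is another candidate for the weak $L^r$ norm. In Terp's symmetric couple $(M_*,M)$, see \cite{Terp82}, one has $\|X^*Y\|_{M_*}\le\varphi(X^*X)^{1/2}\varphi(Y^*Y)^{1/2}$ for $X,Y\in\nn_\varphi$. For $A\in M_*\cap M$ put
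\[
\|A\|_{(r,\infty)}:=\sup_{t>0}\ t^{-1/r'}\inf_{A=A_0+A_1}\big(\|A_0\|_{M_*}+t\|A_1\|\big).
\]
The symmetric embedding corresponds to $q=p'$, and even there this norm does not work.

\begin{prop}\label{PROP:real}
Let $G$ be a locally compact group, $1<p<2$ and $q=p'$. The estimate $\|A\|_{p\to p'}\lesssim\|A\|_{(r,\infty)}$ holds if and only if $G$ is unimodular.
\end{prop}

\begin{proof}
In the unimodular case $\|A\|_{(r,\infty)}$ dominates the Lorentz norm, and Theorem \ref{THM:main} applies. Otherwise fix a non-zero projection $P\in M$ of finite weight. For $g\in G$ with $\Delta(g)\ge2$, let
\[
A=\sum_{k=1}^nA_k,\qquad A_k=t_k^{-1/r}P\rho(g^k)^*,\qquad t_k=\Delta(g)^{k/2}.
\]
Then $\|A_k\|=t_k^{-1/r}$. Writing $A_k=P\cdot A_k$ and using \eqref{EQ:scale}, we get $\|A_k\|_{M_*}\le\varphi(P)t_k^{1/r'}$. Splitting the sum according to whether $t_k\le t$ shows that $\|A\|_{(r,\infty)}$ is bounded uniformly in $n$ and $g$.

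Choose $f\in C_c(G)$ with $Pf\ne0$. By Lemma \ref{LEM:end}, $Pf\in L^{p'}(G)$. By \eqref{EQ:scale}, each $t_k^{-1/r}\rho(g^k)$ is an isometry of $L^{p'}(G)$. For compact $C$, the sets $Cg^{-k}$ are pairwise disjoint once $\Delta(g)$ is large. Hence $\|A^*f\|_{p'}\to n^{1/p'}\|Pf\|_{p'}$ as $\Delta(g)\to\infty$. So $\|A\|_{p\to p'}=\|A^*\|_{p\to p'}$ is not uniformly bounded.
\end{proof}

\section{Sharpness of the multiplier theorem}

We prove the four parts of Theorem \ref{THM:sharp} in turn.

\subsection{The case of non-unimodular groups}

\begin{proof}[Proof of Theorem \ref{THM:sharp}{\rm(i)}]
The upper bound follows from Theorem \ref{THM:main}. Fix a non-zero projection $P\in M$ with $\kappa=\varphi(P)<\infty$, and $g\in G$ with $\delta=\Delta(g)>1$. For $0<s<\|A\|$ and $i,j\in\ZZ$, let $B=s\rho(g^j)P\rho(g^i)^*$. By \eqref{EQ:scale}, for $s'<s$ we have $d_{s'}(B)=\delta^i\kappa$ and $d_{s'}(B^*)=\delta^j\kappa$, and both vanish for $s'\ge s$. Moreover
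\[
\|B\|_{p\to q}=s\,\delta^{i(\frac1p-\frac12)}\,\delta^{j(\frac12-\frac1q)}\,\|P\|_{p\to q}.
\]
Take the largest $i,j$ with $\delta^i\kappa\le d_s(A)$ and $\delta^j\kappa\le d_s(A^*)$, or arbitrarily large ones if the bound is infinite. Then $B\preceq A$, and the claim follows with $c=(\delta\kappa)^{-1/r}\|P\|_{p\to q}$.
\end{proof}

\subsection{The case of unimodular groups}

We use the following consequence of \cite[Theorem 5.4]{Tao}. Let $S$ be a non-empty open relatively compact subset of a unimodular group, with $\|1_{S^{-1}}*1_S\|_2^2\ge\varepsilon|S|^3$. Then there is a $K$-approximate subgroup $V$ with $K^{-1}\le|V|/|S|\le K$, where $K$ depends only on $\varepsilon>0$.

\begin{proof}[Proof of Theorem \ref{THM:sharp}{\rm(ii)}]
Let $V$ be a $K$-approximate subgroup and $R=R_{1_V}$. Then $R$ is self-adjoint, $\|R\|\le|V|$ and $\tau(R^2)=|V|$. By the Cauchy-Schwarz inequality,
\[
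\tau(R^4)=\|1_V*1_V\|_2^2\ge|V|^4/|V^2|\ge|V|^3/K.
\]
Let $P$ be the spectral projection of $R^2$ for $(|V|^2/(2K),\infty)$. Then $\tau(P)\le2K/|V|$, and $R^4\le\frac{|V|^2}{2K}R^2+|V|^2PR^2$. Taking traces gives
\[
\langle P1_V,1_V\rangle=\tau(PR^2)\ge|V|/(2K).
\]
Since $\|1_V\|_p\|1_V\|_{q'}=|V|^{1+1/r}$, the first assertion follows.

For the converse, we rescale the Haar measure so that $t=1$. By duality we may assume that $p<2$. Take an admissible $A$ with $\|A\|_{p\to q}>c/2$, and let $P,Q$ be the supports of $A,A^*$. They have trace at most $1$, so Lemma \ref{LEM:end} gives $\|P\|_{1\to2}\le1$ and $\|Q\|_{2\to q}\le1$. As $A=QAP$, there is $f\in C_c(G)$ with $\|f\|_p=1$ and $\|Pf\|_2>c/2$.

For $L>1$ let $S=\{|f|>1/L\}$ and $f_1=f1_{\{1/L<|f|\le L\}}$. Then $|S|\le L^p$. Estimating the large values of $f$ in $L^1$ and the small ones in $L^2$, we get
\[
\|P(f-f_1)\|_2\le L^{1-p}+L^{\frac p2-1}\le c/4
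\]
for a suitable $L=L(c,p)$. Consequently
\[
\frac{c^2}{16}\le\tau(PR_{f_1}R_{f_1}^*)\le\|R_{f_1}R_{f_1}^*\|_{L^2(\tau)}
\le L^2\|1_{S^{-1}}*1_S\|_2\le L^2|S|^{3/2}.
\]
Thus $|S|$ and $\|1_{S^{-1}}*1_S\|_2$ are bounded above and below in terms of $c$ and $p$, and Tao's theorem applies.
\end{proof}

\subsection{The range of indices}

\begin{proof}[Proof of Theorem \ref{THM:sharp}{\rm(iii)}]
Passing to adjoints, we may assume that $q<2$. The subgroup $G_0=\ker\Delta$ is not compact. Indeed, $G/G_0$ is abelian, so otherwise $G$ would have a compact neighbourhood of the identity invariant under conjugation. This would force $G_0=G$, and $G$ is not compact. By \eqref{EQ:scale}, the algebra $M_0=\rho(G_0)''$ lies in the centraliser of $\varphi$ \cite[Section VIII.2]{Tak}. Hence $UA\preceq A$ for every unitary $U\in M_0$.

Take $f\in C_c(G)$ with $w=Af\ne0$, and suppose that $Uw\in L^q(G)$ for all such $U$. The unitaries span $M_0$, so the closed graph theorem gives $\|Xw\|_q\le C\|X\|$ for $X\in M_0$. Define
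\[
X_0=Y_0=1,\qquad X_{n+1}=X_n+\rho(g_n)Y_n,\qquad Y_{n+1}=X_n-\rho(g_n)Y_n,
\]
with $g_n\in G_0$. The parallelogram law gives $\|X_n\|^2\le2^{n+1}$. As $g_n$ leaves compact sets, both $\|X_{n+1}w\|_q^q$ and $\|Y_{n+1}w\|_q^q$ tend to $\|X_nw\|_q^q+\|Y_nw\|_q^q$. So, given $2^{q/2}<\kappa<2$, we can choose the $g_n$ successively so that $\|X_nw\|_q^q$ and $\|Y_nw\|_q^q$ are at least $\kappa^n\|w\|_q^q$. This is a contradiction for large $n$. Hence $UAf\notin L^q(G)$ for some $U$.
\end{proof}

\subsection{The constant}

\begin{proof}[Proof of Theorem \ref{THM:sharp}{\rm(iv)}]
By duality we may assume that $q\ge p'$. We work on $\GG=\widehat G$, where $G=\mathbb Q_2\rtimes\ZZ$, and the compact open subgroup $O$ of $2$-adic integers has measure $1$. Let $n=\lceil p'\rceil$ and $\ell=\lceil q/p'\rceil$, so that $n\ell\le3q$. Choose $g\in G$ with $g^{-1}Og=2^{-n}O$. Then $\delta:=\Delta(g)=2^n$.

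\smallskip\noindent\underline{Step 1. The multiplier.}
Let $m_0\ge0$ be a function on $O$ equimeasurable with $t^{-1/r}1_{(1/\delta,1)}(t)$. Since $1-\frac1r=\frac1{p'}+\frac1q\le\frac2{p'}$, we have
\[
I:=\int_Om_0\ge\int_{1/\delta}^1t^{\frac2{p'}-1}dt\ge\tfrac38p'.
\]
For signs $\varepsilon_k$, put $m(xg^k)=\varepsilon_k\delta^{-k/r}m_0(x)$ when $x\in O$ and $1\le k\le\ell$, and $m=0$ elsewhere. Then $|m|$ is equimeasurable with $t^{-1/r}1_{(1,\delta^\ell)}(t)$. So the multiplication operator $A$ by $m$ has $[A]_{p,q}\le1$.

The projection $Q=\lambda(1_O)$ commutes with $D$, has weight $1$, and satisfies
\[
Q\lambda(m)=I\sum_{k=1}^\ell\varepsilon_k\delta^{k(\frac1{p'}+\frac1q)}Q\lambda(g^k).
\]
The operators $Z_k=\delta^{k/p'}X_{1/p'}(Q\lambda(g^k))=\lambda(g^k)^*D^{1/p'}Q$ have norm $1$ in $L^{p'}(N)$, and $Z_k^*Z_k$ does not depend on $k$. Averaging over the signs and using the convexity of the norm, we get for real $c_k$
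\begin{equation}\label{EQ:row}
\mathbb E\,\Big\|\sum_k\varepsilon_kc_kZ_k\Big\|_{p'}^2\ge\Big\|\sum_kc_k^2Z_k^*Z_k\Big\|_{p'/2}=\sum_kc_k^2.
\end{equation}
We take $c_k=\delta^{k/q}\ge1$. For some choice of signs,
\[
\|m\|_{L^{p'}(\widehat G)}\ge\|X_{1/p'}(Q\lambda(m))\|_{p'}\ge I\sqrt\ell\ge\tfrac38\sqrt{p'q}.
\]

\smallskip\noindent\underline{Step 2. The test function.}
Let $O'=g^{-2\ell}Og^{2\ell}$, $W=\bigcup_{j=1}^\ell g^jO'$ and $W'=\bigcup_{j=1}^{2\ell}g^jO'$. Put
\[
w(x)=|W|^{-1}\langle\lambda(x)1_W,1_{W'}\rangle.
\]
Its norm in the Fourier algebra $L^1(\widehat G)$ is at most $\sqrt2$. Since $0\le w\le1$, we also have $\|w\|_2^2\le|W'W^{-1}|\le2\ell^2\delta^{2\ell}$. By (F4) and $n\ell\le3q$, it follows that $\|w\|_{L^{q'}(\widehat G)}\le C$ with $C$ absolute.

If $x\in Og^k$ and $1\le j,k\le\ell$, then $xg^jO'=g^{j+k}O'$, so $xW\subset W'$. Thus $w=1$ on the support of $m$, and $Aw=m$. As $A$ is self-adjoint, we conclude that $\|A\|_{p\to q}=\|A\|_{q'\to p'}\ge\frac3{8C}\sqrt{p'q}$.
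\end{proof}

\begin{rem}\label{REM:Kosaki}
Fix $1<p<2$ and $g$ as above, and let $\ell\to\infty$. The function $f=\sum_{k=1}^\ell\varepsilon_k\delta^{-k/p}1_{Og^k}$ has $\|f\|_{L^{p,s}(G)}\simeq\ell^{1/s}$. By \eqref{EQ:row}, $\|f\|_{L^{p'}(\widehat G)}\ge\sqrt\ell$ for suitable signs. By duality, the Hardy-Littlewood inequality $\|f\|_{L^{p',s}(G)}\lesssim\|f\|_{L^p(\widehat G)}$ fails for every $s<2$. In the tracial case it holds with $s=p$ \cite{Kos,Zh}. So the second index $2$ in Theorem \ref{THM:HL} cannot be lowered.
\end{rem}

\section{Spectral multipliers, heat kernels and embedding theorems}

Theorem \ref{THM:main} extends the applications given in \cite{AR} to every $\GG$.

\begin{cor}\label{COR:spec}
Let $\LL$ be a positive self-adjoint left Fourier multiplier on $\GG$, let $1<p\le2\le q<\infty$, and let $\psi\colon[0,\infty)\to[0,\infty)$ be non-increasing. Then
\[
\|\psi(\LL)\|_{p\to q}\le2\sqrt{p'q}\ \sup_{u\ge0}\psi(u)\big[\varphi(E_{[0,u]}(\LL))\big]^{\frac1r}.
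\]
In particular, suppose that $\varphi(E_{[0,u]}(\LL))\lesssim(1+u)^\nu$ for some $\nu>0$. Then
\[
\|e^{-t\LL}\|_{p\to q}\lesssim t^{-\nu/r}\quad(0<t\le1),\qquad
\|(1+\LL)^{-\nu/r}\|_{p\to q}<\infty.
\]
If $\varphi(E_{[0,u]}(\LL))\lesssim u^\nu$ for all $u\ge0$, the heat estimate holds for all $t>0$.
\end{cor}

\begin{proof}
If non-empty, the set $\{\psi>s\}$ is an increasing union of intervals $[0,u_n]$ with $\psi(u_n)>s$. By normality, $s\,d_s(\psi(\LL))^{1/r}$ is at most the stated supremum, and Theorem \ref{THM:main} applies. For the remaining assertions take $\psi(u)=e^{-tu}$ and $\psi(u)=(1+u)^{-\nu/r}$.
\end{proof}

\begin{ex}
Let $\GG$ be a compact quantum group, not necessarily of Kac type, and let $A$ act as a scalar $\sigma_\pi$ on the coefficients of each irreducible representation $\pi$. The corresponding central projection has weight $d_\pi^2$, where $d_\pi$ is the quantum dimension. Hence
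\[
\|A\|_{p\to q}\le2\sqrt{p'q}\ \sup_{s>0}s\Big(\sum_{|\sigma_\pi|>s}d_\pi^2\Big)^{\frac1p-\frac1q}.
\]
\end{ex}

\begin{ex}
For any locally compact group $G$, multiplication by $m\in L^{r,\infty}(G)$ is bounded from $L^p(\widehat G)$ to $L^q(\widehat G)$, with norm at most $2\sqrt{p'q}\,\|m\|_{L^{r,\infty}(G)}$. This includes groups whose von Neumann algebra is of type III.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AMR} R.~Akylzhanov, S.~Majid and M.~Ruzhansky, Smooth dense subalgebras and Fourier multipliers on compact quantum groups, \emph{Comm. Math. Phys.} 362 (2018), 761--799.

\bibitem{AR} R.~Akylzhanov and M.~Ruzhansky, $L^p$-$L^q$ multipliers on locally compact groups, \emph{J. Funct. Anal.} 278 (2020), 108324; preprint arXiv:1510.06321.

\bibitem{ART} R.~Akylzhanov, M.~Ruzhansky and K.~Tulenov, H\"ormander-Mikhlin type theorem on non-commutative spaces, arXiv:2503.01240.

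\bibitem{BG} F.~Buscemi and G.~Gour, Quantum relative Lorenz curves, \emph{Phys. Rev. A} 95 (2017), 012110.

\bibitem{Cas} M.~Caspers, The $L^p$-Fourier transform on locally compact quantum groups, \emph{J. Operator Theory} 69 (2013), 161--193.

\bibitem{Coo} T.~Cooney, A Hausdorff-Young inequality for locally compact quantum groups, \emph{Internat. J. Math.} 21 (2010), 1619--1632.

\bibitem{CF} M.~Cowling and J.~Fournier, Inclusions and noninclusion of spaces of convolution operators, \emph{Trans. Amer. Math. Soc.} 221 (1976), 59--95.

\bibitem{GL} S.~Goldstein and J.~M.~Lindsay, Markov semigroups KMS-symmetric for a weight, \emph{Math. Ann.} 313 (1999), 39--67.

\bibitem{Hor} L.~H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, \emph{Acta Math.} 104 (1960), 93--140.

\bibitem{Izu} H.~Izumi, Constructions of non-commutative $L^p$-spaces with a complex parameter arising from modular actions, \emph{Internat. J. Math.} 8 (1997), 1029--1066.

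\bibitem{Kos} H.~Kosaki, Non-commutative Lorentz spaces associated with a semi-finite von Neumann algebra and applications, \emph{Proc. Japan Acad. Ser. A} 57 (1981), 303--306.

\bibitem{KV1} J.~Kustermans and S.~Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 837--934.

\bibitem{KV2} J.~Kustermans and S.~Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003), 68--92.

\bibitem{Rum} M.~Rumin, Spectral density and Sobolev inequalities for pure and mixed states, \emph{Geom. Funct. Anal.} 20 (2010), 817--844.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem{Tao} T.~Tao, Product set estimates for non-commutative groups, \emph{Combinatorica} 28 (2008), 547--594.

\bibitem{Terp82} M.~Terp, Interpolation spaces between a von Neumann algebra and its predual, \emph{J. Operator Theory} 8 (1982), 327--360.

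\bibitem{Terp17} M.~Terp, $L^p$ Fourier transformation on non-unimodular locally compact groups, \emph{Adv. Oper. Theory} 2 (2017), 547--583.

\bibitem{WY} J.~Wu and F.~Yang, Scaling Fourier inequalities for locally compact quantum groups, arXiv:2611.19855.

\bibitem{Zh} H.~Zhang, $L_p$-$L_q$ Fourier multipliers on locally compact quantum groups, \emph{J. Fourier Anal. Appl.} 29 (2023); arXiv:2201.08346.

\end{thebibliography}

\end{document}
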